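\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Pp}{\mathcal P}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\langle\nu\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title{Divergence functions are relative entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth divergence function on a compact manifold is exactly the Kullback--Leibler divergence of a smooth family of probability distributions on a countable set. On a noncompact manifold we find the necessary and sufficient condition for such a realization by an embedded family. We deduce that, on an arbitrary parameter set, the relative entropies of separable families are characterized by Pinsker's inequality and lower semicontinuity. We also show that on a compact manifold a finite sample space suffices to realize a divergence to any given order along the diagonal. The case of order three is L\^e's answer to Lauritzen's question.
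\end{abstract}

\maketitle

{\it Keywords: divergence function, relative entropy, Bregman divergence, statistical manifolds, statistical models.}

\section{Introduction}

A {\bf divergence function} on a manifold $M$ is a smooth function $D\ge0$ on $M\times M$ which vanishes exactly on the diagonal and has a nondegenerate minimum there in each variable. The basic example comes from a {\bf statistical model}, that is, a family $p(x)$, $x\in M$, of probability distributions. It is the Kullback--Leibler divergence, or {\bf relative entropy},
$$\KL(p(x)\,\|\,p(y))=\sum_\om p_\om(x)\log\frac{p_\om(x)}{p_\om(y)}.$$

Eguchi [Eguchi1992] showed that the second and third derivatives of any divergence along the diagonal define a Riemannian metric $g$ and a symmetric 3-tensor $T$. For the relative entropy these are the Fisher metric and the Amari--Chentsov tensor. Much of information geometry now starts from an abstract divergence. Examples are the Bregman divergences of dually flat spaces [A-N2000], the canonical divergences of [A-A2015], the yokes of asymptotic statistics [B-J1997] and the divergences of optimal transport [W-Y2022].

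Lauritzen [Lauritzen1987] asked whether this abstraction goes beyond statistics: does every triple $(M,g,T)$ come from a statistical model? Matumoto [Matumoto1993] proved that it always comes from a divergence. L\^e [L\^e2005], [L\^e2007] answered Lauritzen's question by showing that a compact $(M,g,T)$ comes from a model on a finite sample space. The noncompact case, with a countable sample space, is treated in [AJLS2017, \S4.5]. Later work on the embedding problem, such as [L-M2021] and [Marugame2021], concerns the same two tensors.

These theorems realize the cubic Taylor polynomial of a divergence. They say nothing about its higher derivatives or its values at distinct points. Yet the values have a direct statistical meaning: by Stein's lemma they are the optimal error exponents for testing one parameter against another [C-T2006]. The full form of Lauritzen's question is therefore: {\it which divergence functions are relative entropies?} The general constructions known to us give only special Bregman divergences, those of exponential families [BMDG2005] and of mixture families [A-N2000]. One might expect many hidden inequalities, as for the Hellinger distance, which has to satisfy all the conditions of Schoenberg's theorem [Schoenberg1938].

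We shall show that there are none. By the Main Theorem (section 5), {\it every divergence on a compact manifold is equal, on all of $M\times M$, to the relative entropy of a smooth model on a countable set}. All derivatives of the log-likelihood of this model have finite moments of all orders. On a noncompact manifold, a divergence is realized by an embedded model of this kind if and only if it stays away from zero when one argument remains in a compact set and the other goes to infinity. In particular, the Bregman divergence of every smooth potential with positive definite Hessian is a relative entropy.

In section 6 we remove the manifold. A function $D:X\times X\to[0,\infty]$ vanishing on the diagonal is the relative entropy of a family of distributions on a countable set if and only if there is a separable pseudometric $d$ on $X$ such that $d^2\le D$ and $D$ is lower semicontinuous for $d$. In section 7 we prove that a divergence on a compact $n$-manifold is realized to order $k$ along the diagonal by a model on $N(n,k)$ points. For $k=3$ this recovers L\^e's theorem for smooth structures. Section 4 shows that the condition at infinity cannot be dropped, that exact realization needs an infinite sample space, and that the Main Theorem fails for all $\alpha$-divergences with $|\alpha|<1$.

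We borrow from Nash [Nash1956] the general plan of first solving the problem approximately and then absorbing the error. The absorption, carried out in section 3, is different from his. We build models which produce a single Fourier mode of the error with either sign, at the price of a multiple of one fixed divergence and a remainder that is smaller and smoother. An ordinary geometric series then converges. The Nash--Moser theorem is needed only in section 7.

\section{Statistical models and divergence functions}

In this section we fix the class of models and give two ways of constructing them.

Manifolds are smooth, second countable and without boundary. Each carries an auxiliary Riemannian metric, and $|u|_{C,r}$ is the maximum over a compact set $C$ of the norms of the covariant derivatives of $u$ of order at most $r$. We omit $C$ when it is the whole manifold. The letter $c$ denotes positive constants which may change from line to line. For a function or vector valued function $F$ on $M$ we put
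$$\delta F(x,y)=F(x)-F(y).$$
We write $Cap^N_+$ and $Cap^\infty_+$ for the spaces of strictly positive probability distributions on $N$ points and on a countably infinite set, with the $\ell^1$ topology.

\head{2.1. Divergence functions.} Let $\Ee(M)$ be the space of smooth functions on $M\times M$ which vanish on the diagonal together with their differential. For $D\in\Ee(M)$ we define in local coordinates
$$g^D_{ij}=-\p_{x_i}\p_{y_j}D\big|_{y=x},\qquad T^D_{ijk}=(\p_{y_i}\p_{y_j}\p_{x_k}-\p_{x_i}\p_{x_j}\p_{y_k})D\big|_{y=x}.$$
The form $g^D$ is also the Hessian of $D(x,\cdot)$ at $x$. Thus $D$ is a divergence if it is positive off the diagonal and $g^D$ is positive definite.

We call a divergence {\bf separating} if for every compact $C\subset M$ there are a compact $C'\supset C$ and $c>0$ such that
$$D(x,y)\ge c\quad\text{and}\quad D(y,x)\ge c\qquad\text{for } x\in C,\ y\notin C'.\leqno(2.1.1)$$
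On a compact manifold every divergence is separating.

\head{2.2. Lemma.} {\it Let $D$ be a separating divergence. Let $H\in\Ee(M)$ be bounded and vanish on $(M\setminus C)\times(M\setminus C)$ for some compact $C$. Then $|H|\le cD$.}

\step{Proof.} By Taylor's formula near the diagonal and by compactness, $|H|\le cD$ on $C'\times C'$. At any other pair either $H$ vanishes or (2.1.1) applies. \QED

\head{2.3. Regular families.} It is convenient to allow measures whose mass is not one. A {\bf family} on $M$ is an at most countable collection $a=(a_\om)$ of smooth positive functions. Its {\bf mass} and its {\bf relative entropy} are
$$S_a=\sum_\om a_\om,\qquad K_a(x,y)=\sum_\om\Big(a_\om(x)\log\frac{a_\om(x)}{a_\om(y)}-a_\om(x)+a_\om(y)\Big).\leqno(2.3.1)$$
Each term of $K_a$ is nonnegative and lies in $\Ee(M)$. A single positive function is regarded as a family with one member. Put
$$[u]_{C,r}=\inf_{t\in\R}|u-t|_{C,r},\qquad \|a\|_{C,r}=\sum_\om\big(\max_Ca_\om\big)\big(1+[\log a_\om]_{C,r}\big)^r.$$
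These quantities increase with $C$ and $r$. We call $a$ {\bf regular} if $\|a\|_{C,r}<\infty$ for all compact $C$ and all $r$. The chain rule gives $|a_\om|_{C,r}\le c\|a_\om\|_{C,r}$. Hence for a regular family both series in (2.3.1) converge absolutely with all derivatives on compact sets, and
$$K_a\in\Ee(M),\qquad |K_a|_{C\times C,r}\le c\|a\|_{C,r+1}.\leqno(2.3.2)$$

The quantities $S_a$, $K_a$ and $\|a\|_{C,r}$ are additive under the disjoint union $\sqcup$ of families. They are multiplied by $t$ when $a$ is replaced by $ta$, $t\ge0$, where $0a$ means the empty family. For a smooth map $\Phi$ we have $K_{a\circ\Phi}=K_a\circ(\Phi\times\Phi)$ and
$$\|a\circ\Phi\|_{C,r}\le c\|a\|_{\Phi(C),r},\leqno(2.3.3)$$
where $c$ depends only on $r$ and on bounds for the derivatives of $\Phi$ on $C$.

\head{2.4. Regular models.} A {\bf regular model} is a regular family $p$ with $S_p=1$. It is a smooth map from $M$ to $\ell^1$, and $K_p(x,y)=\KL(p(x)\|p(y))$. All derivatives of $\log p_\om$ of positive order have finite moments of all orders, locally uniformly on $M$. Termwise differentiation gives
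$$g^{K_p}=\sum_\om p_\om\,(d\log p_\om)^2,\qquad T^{K_p}=\sum_\om p_\om\,(d\log p_\om)^3,$$
which are the Fisher metric and the Amari--Chentsov tensor. So $p$ is an immersion exactly when $g^{K_p}$ is positive definite. We call $p$ an {\bf embedding} if it is also a homeomorphism onto its image.

The standard formula for the relative entropy of independent Poisson variables turns families into models.

\head{2.5. Lemma.} {\it For every nonempty regular family $a=(a_j)_{j\in J}$ there is a regular model $p:M\to Cap^\infty_+$ such that $K_p=K_a$ and each $a_j$ is a quotient of two coordinates of $p$.}

\step{Proof.} The finitely supported functions $\om:J\to\{0,1,2,\dots\}$ form a countably infinite set. Put
$$p_\om=e^{-S_a}\prod_j\frac{a_j^{\om_j}}{\om_j!}.$$
Then $S_p=1$, and $a_j=p_\om/p_0$ when $\om$ is the indicator of $j$. With $L_j=[\log a_j]_{C,r}$ we have
$$1+[\log p_\om]_{C,r}\le1+|S_a|_{C,r}+\sum_j\om_jL_j\le(1+|S_a|_{C,r})\prod_j(1+L_j)^{\om_j}.$$
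Summation over $\om$ gives $\|p\|_{C,r}\le(1+|S_a|_{C,r})^r\exp\|a\|_{C,r}$, so $p$ is regular. The mean of $\om_j$ under $p(x)$ is $a_j(x)$. Therefore $K_p=-\delta S_a+\sum_ja_j(x)\,\delta\log a_j=K_a$. \QED

\head{2.6. Gaussian blocks.} Let $q>0$ and $F:M\to\R^m$ be smooth, and let $\gamma$ be the standard normal density on $\R^m$. The {\bf block} with data $(q,F)$ and mesh $h\in(0,1]$ is the family
$$a^h_\xi=h^m\,q\,\gamma(\xi-F),\qquad \xi\in h\Z^m.$$

\head{2.7. Lemma.} {\it With $c$ independent of $q$, $F$ and $h$ we have
$$\|a^h\|_{C,r}\le c\,\big(\max_Cq\big)\big(1+[\log q]_{C,r}+|F|_{C,r}\big)^{2r+m}.\leqno(2.7.1)$$
As $h\to0$, with convergence of all derivatives on compact sets,}
$$K_{a^h}\longrightarrow K_q+\tfrac12\,q(x)\,|\delta F|^2.\leqno(2.7.2)$$

\step{Proof.} Let $L=1+[\log q]_{C,r}+|F|_{C,r}$. Up to a constant, $\log a^h_\xi$ equals $\log q+\xi\cdot F-|F|^2/2$. Hence $1+[\log a^h_\xi]_{C,r}\le c(L+|\xi|)^2$. If $|\xi|\ge L+j$ with $j\ge0$, then $\gamma(\xi-F)\le e^{-j^2/2}$ on $C$. There are at most $ch^{-m}(L+j)^m$ lattice points with $|\xi|\le L+j+1$. Consequently
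$$\|a^h\|_{C,r}\le c\,\big(\max_Cq\big)\sum_{j\ge0}(L+j)^{2r+m}e^{-j^2/2},$$
which gives (2.7.1).

Next, $K_{a^h}$ is a Riemann sum for $\int_{\R^m}K_{q\gamma(\xi-F)}\,d\xi$. The integrand and its derivatives in $(x,y)$ are Schwartz functions of $\xi$, locally uniformly in $(x,y)$. So the sums converge with all derivatives. The integral equals
$$K_q+\tfrac12q(x)\int\gamma(\xi-F(x))\big(|\xi-F(y)|^2-|\xi-F(x)|^2\big)d\xi,$$
which is the right side of (2.7.2). \QED

\section{Relative entropies on a torus}

Let $\T=(\R/2\pi\Z)^d$. We put
$$f=(f_\mu)_{\mu=1}^{2d}=(\cos z_1,\sin z_1,\dots,\cos z_d,\sin z_d),\qquad B=|\delta f|^2.$$
The function $B$ is a divergence on $\T$. The following theorem says that after adding a controlled multiple of $B$, any element of $\Ee(\T)$, whatever its sign, is a relative entropy.

\head{3.1. Theorem.} {\it For every $E\in\Ee(\T)$ there are a number $\beta\ge0$ and a regular family $a$ on $\T$ such that
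$$K_a=E+\beta B,\qquad \beta\le c\,|E|_{4d+5},\qquad \|a\|_r\le c_r|E|_{r'}\quad\text{for all }r.$$
Here $c$ depends only on $d$, while $c_r$ and $r'$ depend only on $d$ and $r$.}

\medskip

We use the real Fourier basis $\tau_k(z)=\cos(k\cdot z)+\sin(k\cdot z)$, $k\in\Z^d$. It is orthonormal for the normalized Haar measure, and $|\tau_k|\le\sqrt2$. For $\nu=(\mu,k,l)\in\{1,\dots,2d\}\times\Z^d\times\Z^d$ we set
$$\wt=1+|k|+|l|,\qquad e_\nu(z,w)=\tau_k(z)\,\delta\tau_l(z,w)\,\delta f_\mu(z,w).$$
Then $e_\nu\in\Ee(\T)$ and $|e_\nu|_r\le c_r\wt^r$. Let $d_0=2d+2$.

\head{3.2. Lemma.} {\it There is a linear map $E\mapsto(\hat E_\nu)$ on $\Ee(\T)$ such that $E=\sum_\nu\hat E_\nu e_\nu$ and, for all integers $s\ge0$,}
$$N_s(E):=\sum_\nu|\hat E_\nu|\,\wt^s\le c_s|E|_{s+d_0}.\leqno(3.2.1)$$

\step{Proof.} We first write $E=\sum_\mu E_\mu\,\delta f_\mu$, where $E_\mu$ is smooth, depends linearly on $E$, vanishes on the diagonal and satisfies $|E_\mu|_r\le c_r|E|_{r+1}$. Near the diagonal we use the coordinates $z$ and $t_j=\sin(z_j-w_j)$. In these coordinates
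$$E=\sum_jt_j\int_0^1(\p_{t_j}E)(z,\theta t)\,d\theta,\qquad t_j=\cos z_j\;\delta\sin z_j-\sin z_j\;\delta\cos z_j.$$
The integrals vanish on the diagonal because $dE$ does. Off the diagonal we use $E=\sum_\mu(E\,\delta f_\mu/B)\,\delta f_\mu$. A fixed partition of unity joins the two formulas.

Now expand $E_\mu(z,w)=-\sum_{k,l}\hat E_{(\mu,k,l)}\tau_k(z)\tau_l(w)$. Subtracting the same expansion of $E_\mu(z,z)=0$, we get
$$E_\mu=\sum_{k,l}\hat E_{(\mu,k,l)}\tau_k(z)\,\delta\tau_l.$$
Integration by parts gives $|\hat E_\nu|\le c_r\wt^{-r}|E|_{r+1}$. Taking $r=s+2d+1$ we obtain (3.2.1). \QED

\head{3.3. Lemma.} {\it Let $0<\eps\le1$ and $\eta_\nu=\eps\wt^{-d_0-1}$. For every $\nu$ and every sign $\sigma=\pm1$ there is a regular family $b^{\nu\sigma}$ on $\T$ such that
$$K_{b^{\nu\sigma}}=\frac{B}{2\eta_\nu}+\sigma e_\nu+R_{\nu\sigma},\leqno(3.3.1)$$
$$|R_{\nu\sigma}|_r\le A_r\,\eta_\nu\wt^r,\qquad \|b^{\nu\sigma}\|_r\le L_r\wt^{s_r}\qquad\text{for all }r.\leqno(3.3.2)$$
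The constants $A_r,L_r,s_r$ do not depend on $\nu$ and $\sigma$. Moreover $A_{d_0+1}$ does not depend on $\eps$.}

\step{Proof.} Write $\eta=\eta_\nu$, and let ${\bf 1}_\mu$ be the $\mu$-th unit vector of $\R^{2d}$. We take for $b^{\nu\sigma}$ the union of the two blocks with data
$$q^\pm=\eta\,(2\pm\tau_k),\qquad F^\pm=\frac{f}{2\eta}\pm\sigma\,\tau_l\,{\bf 1}_\mu.$$
Since
$$|\delta F^\pm|^2=\frac{B}{4\eta^2}+(\delta\tau_l)^2\pm\frac\sigma\eta\,\delta\tau_l\,\delta f_\mu,$$
we have
$$\tfrac12q^+(z)|\delta F^+|^2+\tfrac12q^-(z)|\delta F^-|^2=\frac B{2\eta}+\sigma e_\nu+2\eta(\delta\tau_l)^2.$$
By (2.7.2), formula (3.3.1) holds with
$$R_{\nu\sigma}=\eta\big(2(\delta\tau_l)^2+K_{2+\tau_k}+K_{2-\tau_k}\big)+R'_{\nu\sigma},$$
where $R'_{\nu\sigma}\to0$ in $C^\infty$ as the mesh goes to zero. The expression in parentheses is a fixed smooth function of the values of $\tau_k$ and $\tau_l$ at $z$ and $w$. So its $C^r$-norm is at most $c_r\wt^r$.

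Choose the mesh so small that $|R'_{\nu\sigma}|_r\le\eta_\nu$ for all $r\le d_0+\wt$. For a given $r$ this inequality fails for at most finitely many $\nu$, and for $r=d_0+1$ it never fails. This proves the first estimate in (3.3.2), with $A_{d_0+1}$ independent of $\eps$. The second follows from (2.7.1), because $q^\pm\le4$, $[\log q^\pm]_r\le c_r\wt^r$ and $|F^\pm|_r\le c_r(\eta_\nu^{-1}+\wt^r)$. \QED

\step{Proof of Theorem 3.1.} Fix $\eps$ so that $c_1A_{d_0+1}\eps\le1/2$, where $c_1$ is the constant in (3.2.1). We define $E^0=E$ and, inductively,
$$E^{i+1}=-\sum_\nu|\hat E^i_\nu|\,R_{\nu\sigma(i,\nu)},$$
where the sign $\sigma(i,\nu)$ is chosen so that $\hat E^i_\nu=\sigma(i,\nu)|\hat E^i_\nu|$. The series converges in $C^\infty$ by (3.2.1) and (3.3.2). Each $R_{\nu\sigma}$ lies in $\Ee(\T)$ by (3.3.1), hence so does $E^{i+1}$. The same estimates give, for $s\ge1$,
$$N_s(E^{i+1})\le c_s\sum_\nu|\hat E^i_\nu|\,|R_{\nu\sigma(i,\nu)}|_{s+d_0}\le c_sA_{s+d_0}\,\eps\,N_{s-1}(E^i).\leqno(3.3.3)$$
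Thus each step gains one power of $\wt$.

For $s=1$ we get $N_0(E^{i+1})\le N_1(E^{i+1})\le\frac12N_0(E^i)$. In particular $E^i\to0$ uniformly. Applying (3.3.3) $\min(i,s)$ times, we find
$$N_s(E^i)\le c'_s2^{s-i}N_0(E)\quad(i\ge s),\qquad N_s(E^i)\le c'_sN_s(E)\quad(i<s).$$
Let $w_{\nu\sigma}$ be the sum of $|\hat E^i_\nu|$ over all $i$ with $\sigma(i,\nu)=\sigma$. Then
$$\sum_{\nu,\sigma}w_{\nu\sigma}\wt^s=\sum_iN_s(E^i)\le c''_s\,|E|_{s+d_0}\qquad\text{for all }s.\leqno(3.3.4)$$
Put
$$a=\bigsqcup_{\nu,\sigma}w_{\nu\sigma}b^{\nu\sigma},\qquad\beta=\sum_{\nu,\sigma}\frac{w_{\nu\sigma}}{2\eta_\nu}.$$
The bounds on $\|a\|_r$ follow from (3.3.2) and (3.3.4). The bound on $\beta$ is (3.3.4) with $s=d_0+1$. Finally, (3.3.1) gives
$$K_a=\beta B+\sum_{i\ge0}(E^i-E^{i+1})=\beta B+E.$$
\QED

Taking $E=B$ and dividing by $1+\beta$, we obtain

\head{3.4. Corollary.} {\it There is a regular family $b$ on $\T$ with $K_b=B$.}

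\medskip

We fix this family $b$. Next we show that for certain sums of squares the multiple of $B$ can be any positive number. The estimate (3.5.1) below is needed only for noncompact manifolds.

Suppose that $\T=\Y\times\Y$ for a torus $\Y$. We write $z=(z',z'')$ and put $Z'=\{z'=0\}$, $Z''=\{z''=0\}$.

\head{3.5. Theorem.} {\it Let $G:\Y\times\Y\to\R^m$ be smooth with compact support in $(\Y\setminus0)\times(\Y\setminus0)$, and let
$$H(z,w)=|G(z',w'')-G(z',z'')|^2.$$
For all $\beta,\theta>0$ and $r\ge0$ there is a regular family $a$ on $\T$ with $K_a=H+\beta B$ and}
$$\max\big(\|a\|_{Z',r},\|a\|_{Z'',r}\big)\le\theta+\beta\|b\|_r.\leqno(3.5.1)$$

\step{Proof.} Let $s=\max(4d+5,r')$, with $r'$ as in Theorem 3.1. For $\lambda\ge1$ let
$$\rho_\lambda(\zeta)=\kappa_\lambda\exp\Big(\lambda\sum_j(\cos\zeta_j-1)\Big)$$
be normalized to be a probability density on $\Y$. Then $\kappa_\lambda\le c\lambda^d$. The convolution of $H$ with $\rho_\lambda$ in the variable $z'$ is
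$$\int_\Y\rho_\lambda(z'-\zeta)\,|G(\zeta,w'')-G(\zeta,z'')|^2\,d\zeta,$$
and it tends to $H$ in $C^\infty$ as $\lambda\to\infty$. For each $\lambda$ we approximate this integral within $1/\lambda$ in $C^s$ by a finite Riemann sum
$$H_\lambda=\sum_lv_l\,\rho_\lambda(z'-\zeta_l)\,|\delta G_l|^2,\qquad G_l(z)=G(\zeta_l,z''),$$
where $v_l>0$ and $\sum v_l\le1$. We discard the terms with $G_l=0$. The remaining points $\zeta_l$ lie outside a fixed neighborhood of $0$.

Let $\eta=\lambda^{-(d+s+2r+m+2)}$, and let $a^\lambda$ be the union of the blocks with data
$$q_l=\eta\,v_l\,\rho_\lambda(z'-\zeta_l),\qquad F_l=\sqrt{2/\eta}\;G_l.$$
By (2.7.2) we can choose the mesh so that
$$\Big|K_{a^\lambda}-H_\lambda-\sum_lK_{q_l}\Big|_s\le1/\lambda.$$
In the following estimates the constants do not depend on $\lambda$. We have $\sum_l\max q_l\le c\eta\lambda^d$, and every $C^j$-seminorm $[\log q_l]_j$ is at most $c_j\lambda$. By (2.3.2), $|\sum_lK_{q_l}|_s\le c\eta\lambda^{d+s+1}$. Hence $|H-K_{a^\lambda}|_s\to0$.

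Near $Z''$ all $F_l$ vanish, so (2.7.1) gives $\|a^\lambda\|_{Z'',r}\le c\eta\lambda^{d+2r+m}$. On $Z'$ we have $q_l\le cv_l\lambda^de^{-c'\lambda}$ with a fixed $c'>0$, so
$$\|a^\lambda\|_{Z',r}\le c\lambda^de^{-c'\lambda}(\lambda+\eta^{-1/2})^{2r+m}.$$
Both bounds tend to zero.

Now apply Theorem 3.1 to $E=H-K_{a^\lambda}$. We get a regular family $a'$ with $K_{a'}=E+\beta'B$, where $\beta'\to0$ and $\|a'\|_r\to0$ as $\lambda\to\infty$. For large $\lambda$ the family $a=a^\lambda\sqcup a'\sqcup(\beta-\beta')b$ has the required properties. \QED

\section{Obstructions to the realization of a divergence}

The next two properties of the relative entropy are classical. They will turn out to be the only obstructions.

\head{4.1. Proposition.} {\it Let $d(P,Q)=\|P-Q\|_1/\sqrt2$ for probability measures $P,Q$ on a measurable space. Then $d(P,Q)^2\le\KL(P\|Q)$, and $\KL$ is jointly lower semicontinuous with respect to $d$.}

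\step{Proof.} The first claim is Pinsker's inequality [C-T2006]. For the second, dominate a convergent sequence of pairs by one measure and pass to a subsequence whose densities converge almost everywhere. Then apply Fatou's lemma to the nonnegative lower semicontinuous integrand $s\log(s/t)-s+t$. \QED

\head{4.2. Proposition.} {\it If a regular model $p:M\to Cap^\infty_+$ is an embedding, then $K_p$ is a separating divergence.}

\step{Proof.} Since $p$ is an injective immersion, $K_p$ is a divergence by 2.4. Let $C'$ be a compact neighborhood of a compact set $C$. There is an open set $O\subset\ell^1$ with $p^{-1}(O)=\operatorname{int}C'$. The compact set $p(C)$ has positive distance from the complement of $O$, which contains $p(M\setminus C')$. Pinsker's inequality gives (2.1.1). \QED

\head{4.3. Example.} Without a condition at infinity a divergence need not be the relative entropy of any family of probability measures. Let $\iota:\R\to\R^2$ be an injective immersion with $\iota(t)\to\iota(0)$ as $t\to+\infty$, and put
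$$D(x,y)=\Big(1+\frac1{1+x^2}\Big)|\iota(x)-\iota(y)|^2.$$
Suppose that $D(x,y)=\KL(P_x\|P_y)$. Since $D(t,0)\to0$, Proposition 4.1 gives $P_t\to P_0$, and then $D(0,1)\le\lim D(t,1)$. But this limit equals $D(0,1)/2$.

\head{4.4. Finite sample spaces.} The relative entropy of a model in $Cap^N_+$ is a sum of $N+1$ products $u(x)v(y)$. The divergence $e^{1-\cos(x-y)}-1$ on the circle is not a finite sum of such products, since it has infinitely many nonzero Fourier coefficients. So an infinite sample space is necessary, even for compact $M$.

\head{4.5. Other $\alpha$-divergences.} For $|\alpha|<1$ and $\theta=(1-\alpha)/2$, the integrand of the $\alpha$-divergence is a multiple of $\theta s+(1-\theta)t-s^\theta t^{1-\theta}$. It lies between two positive multiples of $(\sqrt s-\sqrt t)^2$. Hence the $\alpha$-divergence of any model satisfies
$$D(x,z)\le c_\alpha\big(D(x,y)+D(y,z)\big).$$
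For distinct $x,y,z$, any divergence can be increased near $(x,z)$ until this fails. So the theorem below has no analogue for $|\alpha|<1$ on any manifold of positive dimension. We do not know whether it has one for $|\alpha|>1$.

\section{Existence of divergence preserving embeddings into $Cap^\infty_+$}

\noindent{\bf Main Theorem.} {\it Let $M$ be a manifold. For a function $D$ on $M\times M$ the following are equivalent.

a) $D$ is a separating divergence.

b) There is a regular model $p:M\to Cap^\infty_+$ which is an embedding and satisfies
$$D(x,y)=\KL(p(x)\,\|\,p(y))\qquad\text{for all }x,y\in M.$$
In particular, every divergence on a compact manifold is the relative entropy of a regular model.}

\medskip

That b) implies a) is Proposition 4.2. We deduce the converse from Theorem 3.5 and the following lemma. Let $n=\dim M$.

\head{5.1. Lemma.} {\it Every divergence $R$ on $M$ equals $|\Gamma|^2$ for a smooth map $\Gamma:M\times M\to\R^{2n+2}$.}

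\step{Proof.} Embed $M$ in $\R^{2n+1}$ and use the induced metric. For $(x,y)$ near the diagonal let $v=\exp_x^{-1}(y)\in T_xM\subset\R^{2n+1}$. By Taylor's formula $R(x,y)=\langle Av,v\rangle$, where $A=A(x,y)$ is a smooth symmetric endomorphism of $T_xM$. It is positive definite on a neighborhood $W$ of the diagonal. Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $W$ and $\chi_2$ is supported off the diagonal. Then $\Gamma=(\chi_1A^{1/2}v,\ \chi_2\sqrt R)$ is as required. \QED

\step{Proof of the Main Theorem.} Let $D$ be a separating divergence.

\step{Step 1. Maps to a torus.} Choose a locally finite cover of $M$ by relatively compact charts $\xi_i:U_i\to(-1,1)^n$, indexed by positive integers. Choose $\phi_i\in C_c^\infty(U_i)$ with $\sum\phi_i^2=1$, and $\chi_i\in C_c^\infty(U_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $\supp\phi_i$. Let $\Y=(\R/2\pi\Z)^{n+1}$ and $\T=\Y\times\Y$. We define
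$$\Phi_i=(\chi_i,\chi_i\xi_i):M\to\Y,$$
extended by zero outside $U_i$. We number the ordered pairs $(i,j)$ by $\nu=1,2,\dots$ and put
$$\Psi_\nu=(\Phi_i,\Phi_j):M\to\T,\qquad B_\nu=B\circ(\Psi_\nu\times\Psi_\nu).$$
The map $\Psi_\nu$ is constant outside a compact set. So (2.3.3) holds for $\Psi_\nu$ with one constant $c_\nu$, for all compact sets and all $r\le\nu$. We also fix compact sets $\emptyset=C_0\subset C_1\subset\cdots$ whose interiors cover $M$.

\step{Step 2. Subtracting a background.} Lemma 2.2 applies to $K_{1+\phi_i^2}$ and to $B_\nu$. Hence we can choose $\eps_i>0$ and $\beta_\nu>0$ so small that
$$\eps_iK_{1+\phi_i^2}\le2^{-i-2}D,\qquad\eps_i\|1+\phi_i^2\|_{C_i,i}\le2^{-i},$$
$$\beta_\nu B_\nu\le2^{-\nu-2}D,\qquad c_\nu\beta_\nu\|b\|_\nu\le2^{-\nu}.\leqno(5.1.1)$$
The families $a^0=(\eps_i(1+\phi_i^2))_i$ and $\bigsqcup_\nu\beta_\nu\,b\circ\Psi_\nu$ are regular. Therefore
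$$R=D-K_{a^0}-\sum_\nu\beta_\nu B_\nu$$
lies in $\Ee(M)$. Since $R\ge D/2$, it is a divergence. With $\Gamma$ from Lemma 5.1 we put $\Gamma_\nu(x,y)=\phi_i(x)\phi_j(y)\Gamma(x,y)$. Then $\Gamma_\nu$ vanishes on the diagonal, and
$$D=K_{a^0}+\sum_\nu\big(|\Gamma_\nu|^2+\beta_\nu B_\nu\big).\leqno(5.1.2)$$

\step{Step 3. Realizing one term.} Using the charts, regard $\Gamma_\nu$ as a map on $\R^n\times\R^n$ with compact support in $(-1,1)^{2n}$. Write points of $\Y$ as $\zeta=(\zeta_0,\bar\zeta)\in(-\pi,\pi]^{n+1}$. Take a smooth $\psi$ supported in $[1/2,3/2]$ with $\psi(1)=1$, and put
$$G_\nu(\zeta,\zeta')=\psi(\zeta_0)\,\psi(\zeta'_0)\,\Gamma_\nu\big(\bar\zeta/\zeta_0,\ \bar\zeta'/\zeta_0'\big).$$
This is a smooth map with compact support in $(\Y\setminus0)\times(\Y\setminus0)$. Since $\chi_i=1$ on $\supp\phi_i$, we have $G_\nu(\Phi_i(x),\Phi_j(y))=\Gamma_\nu(x,y)$. Hence the function $H_\nu$ associated with $G_\nu$ in Theorem 3.5 satisfies
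$$H_\nu(\Psi_\nu(x),\Psi_\nu(y))=|\Gamma_\nu(x,y)-\Gamma_\nu(x,x)|^2=|\Gamma_\nu(x,y)|^2.$$

Let $r_\nu$ be the largest $r\le\nu$ for which $C_r$ is disjoint from at least one of $U_i$ and $U_j$. Then $\Psi_\nu(C_{r_\nu})$ is contained in $Z'$ or in $Z''$. Apply Theorem 3.5 with $\beta=\beta_\nu$, $r=r_\nu$ and $\theta=2^{-\nu}/c_\nu$, and pull the resulting family back by $\Psi_\nu$. By (3.5.1) and (5.1.1) we get a regular family $a^\nu$ on $M$ with
$$K_{a^\nu}=|\Gamma_\nu|^2+\beta_\nu B_\nu,\qquad\|a^\nu\|_{C_{r_\nu},r_\nu}\le2^{1-\nu}.$$

\step{Step 4. Summation.} For a fixed $r$, only finitely many $U_i$ meet $C_r$. So $r_\nu\ge r$ for all but finitely many $\nu$, and $\sum_\nu\|a^\nu\|_{C_r,r}<\infty$. Thus $a=a^0\sqcup a^1\sqcup a^2\sqcup\cdots$ is regular, and $K_a=D$ by (5.1.2). Lemma 2.5 gives a regular model $p$ with $K_p=D$.

Since $D$ is a divergence, $p$ is an injective immersion. Suppose that $p(x_k)\to p(x)$. The functions $\eps_i(1+\phi_i^2)$ are quotients of coordinates of $p$, so $\phi_i^2(x_k)\to\phi_i^2(x)$ for every $i$. Taking $i$ with $\phi_i(x)\ne0$, we see that $x_k$ eventually lies in the compact set $\supp\phi_i$. By continuity and injectivity of $p$, its only limit point is $x$. Hence $p$ is an embedding. \QED

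\head{5.2. Corollary.} {\it a) Let $\psi$ be a smooth function with positive definite Hessian on a convex open set $U\subset\R^n$. Then the Bregman divergence $\psi(x)-\psi(y)-d\psi_y(x-y)$ is the relative entropy of a regular model on $U$.

b) On a complete simply connected Riemannian manifold of nonpositive curvature, half the squared distance is the relative entropy of a regular model.

c) Every divergence on any manifold agrees with the relative entropy of a regular model on a neighborhood of the diagonal.}

\step{Proof.} a) With one argument fixed, the Bregman divergence increases as the other moves away along a ray. So (2.1.1) holds when $C'\subset U$ is a small closed metric neighborhood of $C$.

b) The squared distance is smooth and bounded closed sets are compact.

c) Let $\iota$ be a proper embedding of $M$ in a Euclidean space. Let $\chi\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $D+\chi(|\delta\iota|^2)$ is separating. \QED

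By a), every dually flat manifold is locally a statistical model whose relative entropy is its canonical divergence. In general $\psi$ is not the log-partition function of an exponential family, because such functions are real analytic.

\head{5.3. Remark.} The model can be chosen so that one point of the sample space has constant probability $1-\eps$, for any $\eps\in(0,1)$. Indeed, realize $D/\eps$ by $p$ and take $\eps p\sqcup(1-\eps)$. The whole divergence is then carried by a rare event. This explains why the relative entropy escapes the inequality in 4.5.

\section{Relative entropies on arbitrary parameter sets}

The Main Theorem for tori implies that Proposition 4.1 has a converse.

\head{6.1. Theorem.} {\it Let $X$ be a set and $D:X\times X\to[0,\infty]$. The following are equivalent.

a) $D(x,y)=\KL(P_x\|P_y)$ for a family of probability measures which is separable in total variation.

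b) $D$ vanishes on the diagonal, and there is a separable pseudometric $d$ on $X$ such that $d^2\le D$ and $D$ is lower semicontinuous on $(X,d)\times(X,d)$.

c) $D(x,y)=\KL(p(x)\|p(y))$ for a map $p:X\to Cap^\infty_+$.}

\medskip

Condition a) covers all dominated families on standard Borel spaces.

\step{Proof.} Clearly c) implies a), and a) implies b) by Proposition 4.1. Assume b). A lower semicontinuous function takes the same value at points of distance zero. So we may pass to the quotient and assume that $d$ is a metric. We may also replace $d$ by $\min(d,1)$.

If $(x_j)_{j\ge1}$ is a dense sequence, the map $x\mapsto(d(x,x_j))_j$ is a topological embedding of $X$ in the compact metrizable space $Z=(\R/2\pi\Z)^\N$. We identify $X$ with its image. The functions $B_j(z,w)=2-2\cos(z_j-w_j)$ satisfy $B_j\le d^2$ on $X\times X$. Hence
$$H=D-\sum_j2^{-j}B_j$$
is nonnegative and lower semicontinuous on $X\times X$, and it vanishes on the diagonal.

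Call a function on $Z\times Z$ {\it admissible} if it is continuous, nonnegative and zero on the diagonal. We claim that on $X\times X$
$$H=\sum_{m\ge1}H_m,\leqno(6.1.1)$$
where each $H_m$ is admissible and is a smooth function of finitely many coordinates.

By lower semicontinuity, $H$ is the supremum of the admissible functions that lie below it on $X\times X$. Since $C(Z\times Z)$ is separable, a sequence $h_1,h_2,\dots$ of them has the same supremum. So $H$ is the sum of the increments of $\max(0,h_1,\dots,h_m)$, and these are admissible. It remains to expand a single admissible function $h$. Choose a trigonometric polynomial $P$ with $|P-h|\le\eps$, and a smooth function $\chi$ with
$$\max(t-3\eps,0)\le\chi(t)\le\max(t-\eps,0).$$
Then $0\le\chi(P)\le h$ and $h-\chi(P)\le4\eps$. Thus $\chi(P)$ and $h-\chi(P)$ are admissible. Repeating this with the remainder, and letting $\eps\to0$, proves (6.1.1).

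Choose $n_m\ge m$ such that $H_m$ depends only on the first $n_m$ coordinates of each argument. Choose $\eps_{mj}>0$, for $j\le n_m$, with $\sum_m\eps_{mj}=2^{-j}$ for each $j$. Then
$$D_m=H_m+\sum_{j\le n_m}\eps_{mj}B_j$$
is a divergence on the torus of dimension $n_m$, and $\sum_mD_m=D$ on $X\times X$. By the Main Theorem, $2^mD_m=K_{p^m}$ for a model $p^m$ on this torus, which we regard as a function on $Z$. The union $p=\bigsqcup_m2^{-m}p^m$ has mass one and relative entropy $\sum_mD_m$. Its restriction to $X$ satisfies c). \QED

Since $\min(d,1)^2\le d^s$ for $0<s\le2$, we obtain the following universality statement.

\head{6.2. Corollary.} {\it For every separable metric space $(X,d)$ and every $0<s\le2$ there is a map $p:X\to Cap^\infty_+$ with $\KL(p(x)\|p(y))=d(x,y)^s$ for all $x,y$.}

\section{Existence of embeddings into $Cap^N_+$ preserving a finite jet}

By 4.4 a finite sample space cannot realize every divergence. It can realize any finite number of derivatives along the diagonal.

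\head{7.1. Theorem.} {\it For all $n\ge1$ and $k\ge2$ there is a number $N=N(n,k)$ with the following property. For every divergence $D$ on a compact $n$-manifold $M$ there is an embedding $p:M\to Cap^N_+$ such that all derivatives of $K_p-D$ of order at most $k$ vanish on the diagonal.}

\medskip

By Matumoto's theorem every smooth pair $(g,T)$ is of the form $(g^D,T^D)$. So the case $k=3$ is the smooth embedding theorem of [L\^e2007]. We make no attempt to minimize $N$.

Let $\mathfrak m_x$ be the ideal of functions vanishing at $x$, and let $\Jj$ be the vector bundle over $M$ with fibres $\mathfrak m_x^2/\mathfrak m_x^{k+1}$. For $H\in\Ee(M)$ let $j^kH$ be the section of $\Jj$ whose value at $x$ is the class of $H(x,\cdot)$. It is zero exactly when $H=O(\operatorname{dist}^{k+1})$, that is, when all derivatives of $H$ of order at most $k$ vanish on the diagonal. We use the following special case of the implicit function theorem of Nash and Moser.

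\head{7.2. The Nash--Moser theorem.} [Hamilton1982, Part III, Theorem 1.1.3], [Gromov1986, 2.3.2] {\it Let $\Pp$ be a smooth nonlinear differential operator between sections of vector bundles over a compact manifold. Suppose that, for all $u$ near $u^0$, the linearization of $\Pp$ at $u$ has a right inverse which is a bundle map depending smoothly on a finite jet of $u$. Then $\Pp$ maps every $C^\infty$-neighborhood of $u^0$ onto a set containing a $C^\infty$-neighborhood of $\Pp(u^0)$.}

\medskip

For $u=(u_i):M\to\R^{N_0}$ let $e^u$ be the family $(e^{u_i})$, and put
$$\Pp(u)=(j^kK_{e^u},\ S_{e^u}).$$
The next lemma is an analogue of Nash's use of free maps. For a version of that method adapted to pairs $(g,T)$ see [L-M2021].

\head{7.3. Lemma.} {\it There are $N_0=N_0(n,k)$ and an embedding $u^0:M\to\R^{N_0}$ such that the hypothesis of 7.2 holds at $u^0$, and also after adding any constant to the components of $u^0$.}

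\step{Proof.} Let $a_i=e^{u_i}$. For a variation $v$ of $u$ put $t_i=a_iv_i$. The variation of the mass is $\sum t_i$, and the variation of $K_{e^u}$ is
$$\sum_it_i(x)\big(u_i(x)-u_i(y)\big)-\sum_iv_i(y)\big(a_i(x)-a_i(y)\big).\leqno(7.3.1)$$
Given a section $\sigma$ of $\Jj$ and a function $s$, we impose at each point the linear equations
$$\sum_it_i=s,\qquad\sum_it_i\,\p^\beta u_i=-\sigma_\beta,\qquad\sum_it_i\,e^{-u_i}\p^\beta e^{u_i}=0.\leqno(7.3.2)$$
Here $1\le|\beta|\le k$, and $\sigma_\beta$ is the $\beta$-th derivative of the jet $\sigma$. For $|\beta|=1$ we have $\sigma_\beta=0$, so the last two equations coincide and we keep one of them. The set of solutions does not depend on the coordinates.

By Taylor's formula in $x$ at $y$, the third group of equations makes the second sum in (7.3.1) $O(\operatorname{dist}^{k+1})$. The second group says that the first sum has jet $\sigma$. So every solution of (7.3.2) solves the linearized equation with right side $(\sigma,s)$. If the system has full row rank, its solution of least norm gives the required right inverse. Full rank is an open condition on the $k$-jet of $u$, and it is not affected by adding constants.

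It remains to find $u^0$ with full rank everywhere. The rows of (7.3.2) are obtained by evaluating, on the functions $u_i$, the following polynomials of degree at most $k$ in the derivatives of a function $u$:
$$1,\qquad\p^\beta u\quad(1\le|\beta|\le k),\qquad e^{-u}\p^\beta e^u\quad(2\le|\beta|\le k).$$
They are linearly independent, because the monomial $\prod_j(\p_ju)^{\beta_j}$ with $|\beta|\ge2$ occurs only in $e^{-u}\p^\beta e^u$.

Embed $M$ in $\R^{2n+1}$, and let $V$ be the space of polynomials of degree at most $k$ on $\R^{2n+1}$. Choose $P_1,\dots,P_{N_0}\in V$ such that no nonzero polynomial function of degree at most $k$ on $V$ vanishes at all $P_i$. The number $N_0$ depends only on $n$ and $k$. Put $u^0_i=P_i|_M$. At every point of $M$ the linear map from $V$ to the $k$-jets of functions on $M$ is onto. So a linear relation among the rows would give a nonzero polynomial of degree at most $k$ on $V$ vanishing at all $P_i$, which is impossible. Finally the $P_i$ span $V$, so $u^0$ is an embedding. \QED

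\head{7.4. Lemma.} {\it There is $J=J(n,k)$ such that every divergence $D$ on $M$ satisfies
$$j^kD=j^k\Big(\sum_{j=1}^Jq_j(x)\,(\delta F_j)^2\Big)$$
for some smooth functions $q_j\ge0$ and $F_j$ on $M$.}

\step{Proof.} Let $\ell$ be the rank of $\Jj$ and let $x_0\in M$. By polarization, squares of elements of $\mathfrak m_{x_0}$ span the fibre $\Jj_{x_0}$. So there are $F_1,\dots,F_\ell$ such that the sections $j^k(\delta F_j)^2$ form a frame of $\Jj$ near $x_0$. For small $t>0$ the function
$$y\mapsto D(x_0,y)-t\sum_{j\le\ell}\delta F_j(x_0,y)^2$$
has a nondegenerate local minimum at $x_0$. By the Morse lemma it equals $\sum_{j=\ell+1}^{\ell+n}\delta F_j(x_0,y)^2$ near $x_0$, for suitable further functions $F_j$. Expand $j^k\big(D-\sum_{j>\ell}(\delta F_j)^2\big)$ in the frame. The coefficients equal $t$ at $x_0$, so they are positive nearby. This gives the required formula near $x_0$, with $\ell+n$ terms.

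The resulting open cover has a finite refinement consisting of $n+1$ classes, each made of pairwise disjoint open sets. (Take the open stars of the vertices in the barycentric subdivision of a fine triangulation, and group them by the dimension of the simplex of which the vertex is the barycenter.) Multiply the local coefficients by a subordinate partition of unity. Cut off the local functions $F_j$ inside the sets of the refinement, without changing them near the supports of the new coefficients. Within one class the supports are disjoint, so we can add the local data with the same index $j$. This gives $J=(n+1)(\ell+n)$. \QED

\step{Proof of Theorem 7.1.} Take $u^0$ from Lemma 7.3 and subtract a large constant from its components. Since $M$ is compact, we can arrange that $a^0=e^{u^0}$ has mass $S^0<1$ and that
$$D'=D-K_{a^0}-K_{1-S^0}$$
is a divergence. Suppose that we have a sequence of finite families $a$ with
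$$(j^kK_a,\ S_a)\longrightarrow(j^kD',\ 0)\quad\text{in }C^\infty.\leqno(7.4.1)$$
Embeddings of $M$ form an open set. So by 7.2, for some member $a$ of the sequence there is an embedding $u$ with
$$\Pp(u)=\Pp(u^0)+(j^kD'-j^kK_a,\ -S_a).$$
Then $p=e^u\sqcup a\sqcup(1-S^0)$ has mass one, is an embedding, and satisfies $j^kK_p=j^kD$. It has $N_0+1$ more members than $a$.

A sequence (7.4.1) exists by the Main Theorem. Indeed, realize $D'/\eta$ by a regular model and multiply it by $\eta$. This gives a regular family with relative entropy $D'$ and constant mass $\eta$. Now pass to a large finite subfamily and let $\eta\to0$. This proves the theorem with $N$ depending on $D$.

To bound $N$, apply what we have just proved to one fixed divergence on the circle which equals $(s-t)^2$ near the diagonal. We get a periodic model $w=(w_1,\dots,w_{N_1})$ on $\R$, with $N_1=N_1(k)$ and
$$K_w(s,t)=(s-t)^2+O(|s-t|^{k+1}).$$
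For any model $v$ and any function $q>0$, formula (2.3.1) gives $K_{qv}=K_q+q(x)K_v$. Let $q_j$ and $F_j$ be given by Lemma 7.4 for $D'$. For $\theta,\eta>0$ consider the family $a$ with the $JN_1$ members
$$\eta\,(q_j+\theta)\,w_i\big(F_j/\sqrt\eta\big).$$
It has mass $\eta\sum_j(q_j+\theta)$, and
$$j^kK_a=j^kD'+\theta\sum_jj^k(\delta F_j)^2+\eta\sum_jj^kK_{q_j+\theta}.$$
Letting first $\eta$ and then $\theta$ tend to zero, we obtain a sequence (7.4.1) of families with $JN_1$ members. Thus we can take $N=N_0+JN_1+1$. \QED

\end{document}
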